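\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\norm}[1]{{\left\| {#1} \right\|}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klemma}[theorem]{Key Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A T(1) theorem for fractional Sobolev spaces on arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E\subset\R^d$ be any measurable set, $0<s<1$ and $1<p,q<\infty$. We prove that a Calder\'on-Zygmund operator of order greater than $s$, truncated to $E$, is bounded in the Triebel-Lizorkin space $F^s_{p,q}(E)$ if and only if $T_E1$ has a BMO extension whose fractional gradient defines a Carleson measure. If $E$ is bounded and $sp>d$, the condition is just $T_E1\in F^s_{p,q}(E)$. This frees the theorem of Prats and Saksman from the uniformity of the domain, the convolution structure and the restriction $sp>d$. We also obtain a T(P) theorem of higher smoothness on every bounded measurable set.
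\end{abstract}

\section{Introduction}
This article determines when a singular integral operator, truncated to a set $E\subset\R^d$, is bounded in the Triebel-Lizorkin space $F^s_{p,q}(E)$ with $0<s<1$. The set is only assumed to be measurable. As usual, $F^s_{p,q}(E)$ consists of the restrictions to $E$ of the functions in $F^s_{p,q}(\R^d)$, identified almost everywhere, with the quotient norm. The choice $q=2$ gives the Sobolev (Bessel potential) spaces $W^{s,p}$, and $q=p$ gives the Besov spaces $B^s_{p,p}$.

Let $0<\sigma\leq1$. We call $T$ a \emph{Calder\'on-Zygmund operator of order $\sigma$} if it is bounded in $L^t(\R^d)$ for all $1<t<\infty$ and $Tf(x)=\int K(x,y)f(y)\,dy$ for almost every $x\notin\supp f$, where
$$|K(x,y)|\leq\frac{C_K}{|x-y|^d},\qquad |K(x',y)-K(x,y)|\leq\frac{C_K|x-x'|^\sigma}{|x-y|^{d+\sigma}}\quad\mbox{for }2|x-x'|\leq|x-y|.$$
Its truncation is $T_Ef=\chi_E\,T(\chi_Ef)$. When $|E|=\infty$, the function $T\chi_E$ is defined modulo constants in the standard way. Convolution operators, of any order $\sigma>0$, are described in Definition \ref{defConv}.

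Cruz, Mateu and Orobitg \cite{CMO} found a T(1) criterion in $W^{s,p}(\Omega)$ for even homogeneous kernels on $C^{1+\varepsilon}$ domains. Prats and Tolsa then treated integer smoothness.

\begin{theorem*}[see \cite{PT}]
Let $\Omega$ be a bounded Lipschitz domain, $n\in\N$ and $p>d$. Let $T$ be a convolution Calder\'on-Zygmund operator with $|\nabla^iK(x)|\leq C|x|^{-d-i}$ for $i\leq n$. Then $T_\Omega$ is bounded in $W^{n,p}(\Omega)$ exactly when it maps the polynomials of degree less than $n$ into that space.
\end{theorem*}

The fractional counterpart is due to Prats and Saksman.

\begin{theorem*}[see \cite{PS}]
Let $\Omega$ be a bounded uniform domain, $1<p,q<\infty$ and $d/p<s<1$. For a convolution Calder\'on-Zygmund operator $T$ of order $s$, the boundedness of $T_\Omega$ in $F^s_{p,q}(\Omega)$ is equivalent to $T_\Omega1\in F^s_{p,q}(\Omega)$.
\end{theorem*}

The range $sp\leq d$ is left aside in \cite{PS}, with the suggestion that Carleson measures should govern it. For integer smoothness, Carleson conditions appear in \cite{PT}, and Di Plinio, Green and Wick \cite{DGW} developed them for all $p$, with weights and non-convolution operators, on uniform domains. Campanato and Zygmund spaces on Lipschitz domains are studied in \cite{Vasin,VD}. All these works rely on the geometry of the domain. In other directions, M.~Meyer \cite{Meyer} gave T(1) criteria for homogeneous Besov spaces on the whole of $\R^d$, and Gatto \cite{Gatto} gave them for H\"older spaces over non-doubling measures.

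To state our results, write $B_j(x)=B(x,2^{-j})$ and consider the fractional gradient
\begin{equation}\label{eqGrad}
\nabla^s_qf(x):=\Bigg(\sum_{j\geq0}\bigg(2^{js}\inf_{c\in\C}\fint_{B_j(x)}|f-c|\bigg)^q\Bigg)^{\frac1q}.
\end{equation}
Let $J_s=(1-\Delta)^{-s/2}$. A measure $\mu$ is \emph{$(s,p)$-Carleson} if $\int(J_sg)^p\,d\mu\leq C\norm{g}_{L^p}^p$ for all $g\geq0$. Equivalently, the $\mu$-measure of every compact set is at most a constant times its Bessel $(s,p)$-capacity (see \cite[Section 7.2]{AH}). Here is the main theorem.

\begin{theorem}\label{theoMain}
Let $E\subset\R^d$ be measurable, $1<p,q<\infty$ and $0<s<\sigma\leq1$, and let $T$ be a Calder\'on-Zygmund operator of order $\sigma$. The following statements are equivalent:
\begin{enumerate}[a)]
\item The operator $T_E$ is bounded in $F^s_{p,q}(E)$.
\item There is $G\in\BMO(\R^d)$ such that $G=T\chi_E$ almost everywhere on $E$ and $(\nabla^s_qG)^p\,dx$ is an $(s,p)$-Carleson measure.
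\end{enumerate}
\end{theorem}

We say that $E$ is \emph{regular} if $|E\cap B(x,r)|\geq cr^d$ for all $x\in E$ and $r\leq1$. Uniform domains are regular. For such sets no extension is needed in the statement. Define $\nabla^s_{q,E}$ as in \eqref{eqGrad}, with the means taken over $E\cap B_j(x)$.

\begin{corollary}\label{coroRegular}
If, in Theorem \ref{theoMain}, the set $E$ is regular, then $T_E$ is bounded in $F^s_{p,q}(E)$ if and only if $\chi_E\,(\nabla^s_{q,E}T\chi_E)^p\,dx$ is an $(s,p)$-Carleson measure.
\end{corollary}

When $sp>d$ the Carleson condition disappears. Recall that a set is \emph{porous} if every ball contains a ball of comparable radius which misses the set.

\begin{theorem}\label{theoT1}
Let $E\subset\R^d$ be bounded and measurable, $1<p,q<\infty$ and $d/p<s<1$. Assume that either $T$ is a Calder\'on-Zygmund operator of order $\sigma>s$, or $T$ is a convolution Calder\'on-Zygmund operator of order $s$ and $\partial E$ is porous. Then $T_E$ is bounded in $F^s_{p,q}(E)$ if and only if $T_E1\in F^s_{p,q}(E)$.
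\end{theorem}

A bounded uniform domain has porous boundary, so this contains the theorem of \cite{PS}. For general sets the order cannot be lowered to $s$, at least when $q<2$ (see Remark \ref{remSharp}). The geometry can be dispensed with in higher smoothness too.

\begin{theorem}\label{theoTP}
Let $E\subset\R^d$ be bounded and measurable, $n\in\N$, $1<p,q<\infty$ and $n-1+d/p<s\leq n$, with $q=2$ if $s=n$. Let $T$ be a convolution Calder\'on-Zygmund operator of order $\sigma>s$. Then $T_E$ is bounded in $F^s_{p,q}(E)$ if and only if $T_EP\in F^s_{p,q}(E)$ for every polynomial $P$ of degree less than $n$.
\end{theorem}

For $s=n$ this carries the theorem of \cite{PT} over to arbitrary bounded sets, at the price of slightly more smoothness of the kernel. We do not obtain a characterization for $s\geq1$ outside the stated range.

As in \cite{CMO,PT,PS}, we begin by freezing the function locally. Those papers continue with an intrinsic norm on the domain, which we do not have. Instead, we extend $T_EF$ by $T(F\chi_E)-FH$, where $H$ is a bounded function vanishing on $E$. To find $H$ we use that the means of $T\chi_E$ can only drift through scales at which $E$ has some mass, and at those scales they are tied to the values of $T\chi_E$ on $E$.

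The paper is organized as follows. Section \ref{secSobolev} collects estimates for mean oscillations, and Section \ref{secCarleson} deals with Carleson measures. Section \ref{secT1} contains the Key Lemma \ref{lemKey}, which constructs $H$, and the proofs of Theorem \ref{theoMain}, Corollary \ref{coroRegular} and Theorem \ref{theoT1}. Section \ref{secTP} proves Theorem \ref{theoTP} and ends with two examples.

{\bf On notation:} We write $x_1\lesssim x_2$ if $x_1\leq Cx_2$, where $C$ may depend on $d$, on the indices and on $T$. When we prove that a testing condition is sufficient, $C$ may also depend on the data in that condition. For a ball or cube $B$ we put $f_B=\fint_Bf$, $\norm{f}_{t,B}=(\fint_B|f|^t)^{1/t}$ and
$$\osc^m_t(f,B)=\inf\{\norm{f-P}_{t,B}:P\mbox{ is a polynomial of degree at most }m\}.$$
We omit $m$ if $m=0$, and $t$ if $t=1$. Note that $\norm{f-f_B}_{t,B}\leq2\,\osc_t(f,B)$. We abbreviate $B_j=B_j(x)$, so that $\osc(f,B_j)$ and similar quantities are functions of $x$. The non-centered maximal operator is $M$, and $M_tf=(M|f|^t)^{1/t}$. The dyadic cube of side-length $2^{-j}$ containing $x$ is $Q_j(x)$.

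\section{Fractional Sobolev spaces and mean oscillations}\label{secSobolev}
Throughout the paper $1<p,q<\infty$, $s>0$, $m=\lfloor s\rfloor$ and $X=F^s_{p,q}(\R^d)$. We fix an exponent $1<\nu<\min\{p,q\}$. For a sequence of functions we write
$$[a_j]:=\bigg\|\Big(\sum_{j\in\Z}(2^{js}|a_j|)^q\Big)^{\frac1q}\bigg\|_{L^p},$$
and $[a_j]_+$ when the sum is restricted to $j\geq0$. Young's inequality for sequences and the Fefferman-Stein inequality \cite{FS} give, for $\tau>s$ and $1\leq t<\min\{p,q\}$,
\begin{equation}\label{eqYoung}
\Big[\sum_{i\geq j}a_i\Big]+\Big[\sum_{i\leq j}2^{-\tau(j-i)}a_i\Big]+[M_ta_j]\lesssim[a_j].
\end{equation}
We use the following characterization, which goes back to Dorronsoro and Seeger.

\begin{theorem*}[{see \cite[Theorem 3.5.1]{Triebel}}]
Let $1\leq t<\min\{p,q\}$. A function $f\in L^p$ belongs to $X$ if and only if $\norm{f}_{L^p}+[\osc^m_t(f,B_j)]_+$ is finite, and this quantity is comparable to $\norm{f}_X$.
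\end{theorem*}

The oscillations with $j<0$ are dominated by $M_tf$, so
\begin{equation}\label{eqOsc}
[\osc^m_t(f,B_j)]\lesssim\norm{f}_X.
\end{equation}
If $s<1$, then $\norm{f}_X\approx\norm{f}_{L^p}+\norm{\nabla^s_qf}_{L^p}$. Moreover, $\norm{f-f(x)}_{t,B_j}\lesssim\sum_{i\geq j}\osc_t(f,B_i)$ at every Lebesgue point $x$, and hence
\begin{equation}\label{eqDiff}
\big[f(x)-f_{B_j}\big]\leq\big[\norm{f-f(x)}_{t,B_j}\big]\lesssim\norm{f}_X\qquad(s<1).
\end{equation}

\begin{lemma}\label{lemSum}
Let $f_j\in C^{m+1}(\R^d)$, $j\geq0$, satisfy $|\partial^\alpha f_j|\leq2^{j|\alpha|}a_j$ for $|\alpha|\leq m+1$. Then $\|\sum_jf_j\|_X\lesssim[a_j]_+$.
\end{lemma}
\begin{proof}
Since $\norm{f_j}_{L^p}\leq2^{-js}[a_j]_+$, the series converges in $L^p$. The Poincar\'e inequality gives $\osc^m(f_i,B_j)\lesssim\min\{1,2^{-(m+1)(j-i)}\}Ma_i$. Sum in $i$ and apply \eqref{eqYoung} with $\tau=m+1$.
\end{proof}

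The next lemma controls a weighted fractional gradient through approximate values on balls. By a \emph{half-ball} of $B_j(x)$ we mean any ball of radius $2^{-j-1}$ contained in it.

\begin{lemma}\label{lemChain}
Let $s<1$ and $G\in L^1_{loc}$. Suppose that we are given $A>0$, a number $c(B)$ for each ball $B$, and measurable functions $0\leq e_j\leq A$, $j\geq0$, such that
\begin{enumerate}[i)]
\item $\norm{G-c(B)}_{1,B}\leq A$ for every $B$, and $c(B_j(y))\to G(y)$ as $j\to\infty$ for almost every $y$;
\item $|c(B')-c(B_j(x))|\leq e_j(x)$ for every $x$, every $j\geq0$ and every half-ball $B'$ of $B_j(x)$.
\end{enumerate}
Then $[F\,\osc_\nu(G,B_j)]_+\lesssim[Fe_j]_++A\norm{F}_X$ for every $F\in X$.
\end{lemma}
\begin{proof}
By i) and the John-Nirenberg inequality, $\norm{G-c(B)}_{t,B}\lesssim_tA$ for every $t<\infty$. This settles the term $j=0$. Let $j\geq1$ and $c=c(B_{j-1}(x))$. If $y\in B_j(x)$, then $B_j(y)$ is a half-ball of $B_{j-1}(x)$. Thus $|G(y)-c|\leq e_{j-1}(x)+\sum_{i\geq j}e_i(y)$ for almost every such $y$, and
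$$|F(x)||G(y)-c|\leq|F(x)-F(y)|\big(|G(y)-c|+A\big)+|F(x)|e_{j-1}(x)+\sum_{i\geq j}|F(y)|e_i(y).$$
Fix $\nu<t<\min\{p,q\}$. Taking $L^\nu$ means in $y$ and using H\"older's inequality,
$$|F(x)|\,\osc_\nu(G,B_j)\lesssim A\norm{F-F(x)}_{t,B_j}+|F(x)|e_{j-1}(x)+\sum_{i\geq j}M_\nu(Fe_i)(x).$$
The lemma follows from \eqref{eqYoung} and \eqref{eqDiff}.
\end{proof}

\section{Carleson measures}\label{secCarleson}
Both lemmas of this section use the usual stopping cubes. Given $0\leq u\in L^p$, put $u^Q=\inf_Qu$. For $k\in\Z$, let $\mathcal Q_k$ be the family of maximal dyadic cubes with $\ell(Q)\leq1$ and $u^Q>2^k$. These cubes are disjoint and lie in $\{u>2^k\}$, so
\begin{equation}\label{eqStop1}
\sum_k2^k\sum_{Q\in\mathcal Q_k}\chi_Q\leq2u.
\end{equation}
Also $u^Q\leq\sum_{k:\,2^k<u^Q}2^k$. By Minkowski's inequality, for numbers $\beta_j\geq0$ and $t\geq1$,
\begin{equation}\label{eqStop2}
\Big(\sum_{j\geq0}\big(u^{Q_j(x)}\beta_j\big)^t\Big)^{\frac1t}\leq\sum_k2^k\sum_{Q\in\mathcal Q_k}\chi_Q(x)\Big(\sum_{2^{-j}\leq\ell(Q)}\beta_j^t\Big)^{\frac1t}.
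\end{equation}

The first lemma is a form of the known fact that Triebel-Lizorkin capacities do not depend on $q$, due to Jawerth and Netrusov (see \cite[Chapter 4]{AH}). We include a proof.

\begin{lemma}\label{lemMajorant}
Let $s<1$ and $1<q_1,q_2<\infty$. For every $F\in F^s_{p,q_1}$ there is $w\in F^s_{p,q_2}$ with $|F|\leq w$ almost everywhere and $\norm{w}_{F^s_{p,q_2}}\lesssim\norm{F}_{F^s_{p,q_1}}$.
\end{lemma}
\begin{proof}
Take $u=MF+\nabla^s_{q_1}F$. Then $|F_{Q_0(x)}|\lesssim u^{Q_0(x)}$ and $|F_{Q_{j+1}(x)}-F_{Q_j(x)}|\lesssim2^{-js}u^{Q_j(x)}$ for $j\geq0$. By Lebesgue's differentiation theorem and \eqref{eqStop2} with $t=1$,
$$|F|\lesssim\sum_k2^k\sum_{Q\in\mathcal Q_k}\ell(Q)^s\chi_Q=\sum_{j\geq0}2^{-js}b_j,\qquad\mbox{where }b_j:=\sum_k2^k\sum_{Q\in\mathcal Q_k,\ \ell(Q)=2^{-j}}\chi_Q.$$
Define $f_j$ like $2^{-js}b_j$, replacing each $\chi_Q$ by a smooth $\varphi_Q$ with $\chi_Q\leq\varphi_Q\leq\chi_{2Q}$ and $|\nabla\varphi_Q|\lesssim\ell(Q)^{-1}$. Then $|f_j|+2^{-j}|\nabla f_j|\lesssim2^{-js}Mb_j$. By Lemma \ref{lemSum}, the Fefferman-Stein inequality and \eqref{eqStop1},
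$$\Big\|\sum_jf_j\Big\|_{F^s_{p,q_2}}\lesssim\Big\|\Big(\sum_jb_j^{q_2}\Big)^{\frac1{q_2}}\Big\|_{L^p}\leq\Big\|\sum_jb_j\Big\|_{L^p}\leq2\norm{u}_{L^p}.$$
A constant multiple of $\sum_jf_j$ is the desired function.
\end{proof}

Since $F^s_{p,2}=J_sL^p$ and the kernel of $J_s$ is positive, we get the following.

\begin{corollary}\label{coroMajorant}
Let $s<1$. If $v\geq0$ and $v^p\,dx$ is $(s,p)$-Carleson, then $\norm{Fv}_{L^p}\lesssim\norm{F}_X$ for all $F\in X$. For every $0\leq g\in L^p$ there is $w\in X$ with $w\geq J_sg$ and $\norm{w}_X\lesssim\norm{g}_{L^p}$.
\end{corollary}

The second lemma is a version of the Carleson embedding theorem. We need it only for the case $s=n$ of Theorem \ref{theoTP}.

\begin{lemma}\label{lemEmbedding}
Let $s=n\in\N$ and $q=2$. If $v\in W^{n,1}_{loc}$, $\nabla^nv\in\BMO$ and $f\in L^p$, then
$$\big[\norm{f}_{1,B_j}\,\osc^n(v,B_j)\big]_+\lesssim\norm{\nabla^nv}_{\BMO}\norm{f}_{L^p}.$$
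\end{lemma}
\begin{proof}
Normalize $\norm{\nabla^nv}_{\BMO}\leq1$ and fix $p<t<\infty$. For a dyadic cube $Q$ put
$$S_Q=\Big(\sum_{2^{-j}\leq\ell(Q)}\big(2^{jn}\osc^n(v,B_j)\big)^2\Big)^{\frac12}.$$
We claim that $\norm{S_Q}_{t,Q}\lesssim1$. By scaling we may assume that $\ell(Q)=1$. The John-Nirenberg and Poincar\'e inequalities give a polynomial $P$ of degree at most $n$ with $\norm{v-P}_{W^{n,t}(5Q)}\lesssim1$. Multiply $v-P$ by a bump function supported in $5Q$ and equal to $1$ on $3Q$. Then \eqref{eqOsc} in the space $W^{n,t}=F^n_{t,2}$ proves the claim.

Let $u=Mf$, so that $\norm{f}_{1,B_j(x)}\lesssim u^{Q_j(x)}$. By \eqref{eqStop2}, it suffices to bound the $L^p$ norm of $\sum_k2^k\sum_{Q\in\mathcal Q_k}S_Q\chi_Q$. For $0\leq g\in L^{p'}$, the claim and \eqref{eqStop1} give
$$\sum_k2^k\sum_{Q\in\mathcal Q_k}\int_QS_Q\,g\lesssim\sum_k2^k\sum_{Q\in\mathcal Q_k}\int_QM_{t'}g\leq2\int Mf\,M_{t'}g\lesssim\norm{f}_{L^p}\norm{g}_{L^{p'}},$$
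because $t'<p'$.
\end{proof}

\section{Calder\'on-Zygmund operators}\label{secT1}
\begin{definition}\label{defConv}
Let $\sigma=l+\varrho$, where $l\geq0$ is an integer and $0<\varrho\leq1$. We call $T$ a \emph{convolution Calder\'on-Zygmund operator of order $\sigma$} if $Tf=W*f$ for a tempered distribution $W$ with bounded Fourier transform, and $W$ agrees outside the origin with a $C^l$ function $K$ such that
$$|\nabla^iK(x)|\leq\frac{C_K}{|x|^{d+i}}\ \mbox{ for }i\leq l,\qquad|\nabla^lK(x-y)-\nabla^lK(x)|\leq\frac{C_K|y|^\varrho}{|x|^{d+\sigma}}\ \mbox{ for }2|y|\leq|x|.$$
\end{definition}
Such an operator is bounded in $L^t$ for $1<t<\infty$, and it also has every order smaller than $\sigma$.

We start from a classical estimate. Let $T$ be a Calder\'on-Zygmund operator of order $\sigma\leq1$ (in which case $l=0$), or an operator as in Definition \ref{defConv}. For $f\in L^p+L^\infty$,
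\begin{equation}\label{eqTosc}
\osc^l_\nu(Tf,B_j)\lesssim\sum_{i\leq j}2^{-\sigma(j-i)}\norm{f}_{\nu,B_i}.
\end{equation}
Indeed, for $f\chi_{B_{j-1}}$ we use the boundedness in $L^\nu$. For $z\notin B_{j-1}$, the kernel $K(\cdot,z)$ differs on $B_j$ from its Taylor polynomial of degree $l$ at $x$ by $O(2^{-j\sigma}|x-z|^{-d-\sigma})$.

For the rest of this section $0<s<1$ and $0<\sigma\leq1$. We put $h=T\chi_E$, fixing a representative if $|E|=\infty$, and
$$\theta_j=\norm{\chi_E}_{\nu,B_j},\qquad\Theta_j=\sum_{i\leq j}2^{-\sigma(j-i)}\theta_i,\qquad\mathcal O_jF=\sum_{i\leq j}2^{-\sigma(j-i)}\osc_\nu(F,B_i).$$
By \eqref{eqTosc},
\begin{equation}\label{eqTheta}
\osc_\nu(h,B_j)\lesssim\Theta_j\lesssim1,\qquad\mbox{and}\qquad\Theta_j=\theta_j+2^{-\sigma}\Theta_{j-1}.
\end{equation}
In particular $h\in\BMO$. Next apply \eqref{eqTosc} to $(F-F_{B_j})\chi_E$, where $F\in L^p$. Since $\norm{F-F_{B_j}}_{\nu,B_k}\lesssim\sum_{i=k}^j\osc_\nu(F,B_i)$ for $k\leq j$, we obtain
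\begin{equation}\label{eqFreeze}
\osc_\nu\big(T(F\chi_E)-F_{B_j}h,B_j\big)\lesssim\mathcal O_jF.
\end{equation}
If $\sigma>s$, then $[\mathcal O_jF]\lesssim\norm{F}_X$ by \eqref{eqYoung} and \eqref{eqOsc}, and therefore
\begin{equation}\label{eqCommutator}
\big[\osc\big(T(F\chi_E)-F_{B_j}h,B_j\big)\big]_+\lesssim\norm{F}_X\qquad\mbox{for all }F\in X.
\end{equation}

\begin{lemma}\label{lemSufficient}
Assume \eqref{eqCommutator}. Suppose that $H\in L^\infty$ vanishes on $E$ and that $\|F\,\nabla^s_q(h-H)\|_{L^p}\lesssim\norm{F}_X$ for all $F\in X$. Then $T_E$ is bounded in $F^s_{p,q}(E)$.
\end{lemma}
\begin{proof}
Given $F\in X$, let $V=T(F\chi_E)-FH$. Then $V=T_EF$ on $E$ and $\norm{V}_{L^p}\lesssim\norm{F}_{L^p}$. Write
$$V=\big(T(F\chi_E)-F_{B_j}h\big)+F_{B_j}(h-H)-(F-F_{B_j})H.$$
Since $h-H\in\BMO$, the last two terms have oscillation on $B_j$ at most a constant times
$$|F(x)|\,\osc(h-H,B_j)+|F(x)-F_{B_j}|+\osc(F,B_j).$$
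By the hypotheses, \eqref{eqOsc} and \eqref{eqDiff}, we get $\norm{V}_X\lesssim\norm{F}_X$.
\end{proof}

Thus everything depends on finding $H$. For $sp>d$ it will come from the following maximum principle. It is close to the Cotlar inequality of Nazarov, Treil and Volberg \cite{NTV} for the non-doubling measure $\chi_E\,dx$. We give a direct proof, which is also the model for the Key Lemma.

\begin{lemma}\label{lemMaximum}
If $|E|<\infty$, then $\norm{T\chi_E}_{L^\infty(\R^d)}\leq\norm{T\chi_E}_{L^\infty(E)}+C$, with $C$ independent of $E$.
\end{lemma}
\begin{proof}
Assume that $N=\norm{h}_{L^\infty(E)}$ is finite, and fix $x$. By \eqref{eqTheta},
$$\theta_l\big(|h_{B_l}|-N\big)\leq\norm{(h-h_{B_l})\chi_E}_{\nu,B_l}\lesssim\Theta_l.$$
So $|h_{B_l}|\geq N+\Lambda$ implies $\theta_l\lesssim\Theta_l/\Lambda$. If the constant $\Lambda$ is large enough, the identity in \eqref{eqTheta} then gives $\Theta_l\leq2^{-\sigma/2}\Theta_{l-1}$. Given $j$, let $k\leq j$ be the largest index with $|h_{B_k}|<N+\Lambda$. It exists because $h\in L^2$. Then
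$$|h_{B_j}-h_{B_k}|\lesssim\sum_{l=k}^j\Theta_l\lesssim\Theta_k\lesssim1.$$
Letting $j\to\infty$ finishes the proof.
\end{proof}

When $sp\leq d$ the function $T_E1$ may be unbounded, and the difference between $h$ and an extension of $T_E1$ has to be truncated. The next lemma shows that this costs no smoothness. Its weight $w$ allows us to use it in both directions of Theorem \ref{theoMain}.

\begin{klemma}\label{lemKey}
Let $\sigma>s$. Assume that either $w\equiv1$, or $w\in L^p$ and $w>0$ almost everywhere. Let $U\in L^\nu_{loc}(\R^d)$ satisfy $U=T(w\chi_E)$ almost everywhere on $E$, and put
$$A_j=\frac{\osc_\nu(U,B_j)+\mathcal O_jw}{w_{B_j}},\qquad\alpha_j=\min\{1,A_j\}.$$
Then there is a function $H$ vanishing on $E$, with $|H|\leq C_0$, such that
\begin{equation}\label{eqKey}
\norm{F\,\nabla^s_q(h-H)}_{L^p}\lesssim[F\alpha_j]_++\norm{F}_X\qquad\mbox{for all }F\in X.
\end{equation}
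Neither $C_0$ nor the constant in \eqref{eqKey} depends on $E$, $w$ or $U$.
\end{klemma}
\begin{proof}
Let $D=T(w\chi_E)-U$, which vanishes on $E$. For every ball put $\kappa(B)=D_B/w_B$. Fix $x$ and $s<\tau<\sigma$, and write $w_j=w_{B_j}$, $\kappa_j=\kappa(B_j)$ and
$$e_j=2^{-\tau j}+\sum_{l=0}^j2^{-\tau(j-l)}\alpha_l\qquad(j\geq0).$$
Below, $B'$ denotes any half-ball of $B_j$.

\emph{Step 1: one scale.} By \eqref{eqFreeze} we have $\osc_\nu(D-w_jh,B_j)\lesssim w_jA_j$. Since $D=0$ on $E$, it follows that
$$\theta_j|D_{B_j}|=\norm{(D-D_{B_j})\chi_E}_{\nu,B_j}\leq2\,\osc_\nu(D,B_j)\lesssim w_j(\Theta_j+A_j).$$
It also follows that $D_{B'}-D_{B_j}=w_j(h_{B'}-h_{B_j})+O(w_jA_j)$. Moreover, $|w_{B'}-w_j|\leq2^{d+1}w_jA_j$ and
$$\kappa(B')-\kappa_j=\frac{D_{B'}-D_{B_j}-\kappa_j(w_{B'}-w_j)}{w_{B'}}.$$
Combining these facts with \eqref{eqTheta}, we find a constant $C_1\geq1$ such that
\begin{equation}\label{eqK1}
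\Theta_j\leq C_1,\qquad|h_{B'}-h_{B_j}|\leq C_1\Theta_j,\qquad\theta_j|\kappa_j|\leq C_1(\Theta_j+A_j),
\end{equation}
and
\begin{equation}\label{eqK2}
\big|\kappa(B')-\kappa_j-(h_{B'}-h_{B_j})\big|\leq C_1(1+|\kappa_j|)A_j\qquad\mbox{if }A_j\leq2^{-d-2}.
\end{equation}
Let $\varepsilon=\min\{2^{-d-2},1/(4C_1)\}$ and $C_2=(C_1+1)/(1-2^{-\tau})$. If $|\kappa_l|\geq\Lambda$ and $\alpha_l<1$, then \eqref{eqTheta} and \eqref{eqK1} give $\Theta_l\leq C_1\Lambda^{-1}(\Theta_l+\alpha_l)+2^{-\sigma}\Theta_{l-1}$. Since $\tau<\sigma$, we can fix $\Lambda\geq3(1+C_1C_2)$ so large that
\begin{equation}\label{eqK3}
\Theta_l\leq2^{-\tau}\Theta_{l-1}+\alpha_l\qquad\mbox{whenever }|\kappa_l|\geq\Lambda\mbox{ and }\alpha_l<1.
\end{equation}

\emph{Step 2: where $\kappa$ is large, the set is thin.} We claim that
\begin{equation}\label{eqK4}
\Theta_j\lesssim e_j\qquad\mbox{whenever }j\geq0\mbox{ and }|\kappa_j|>2\Lambda.
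\end{equation}
Let $i$ be the largest integer in $[0,j]$ with $\sum_{l=i}^j\alpha_l\geq\varepsilon$, and let $i=0$ if there is none. In both cases
$$\sum_{l=i+1}^j\alpha_l<\varepsilon\qquad\mbox{and}\qquad2^{-\tau(j-i)}\leq e_j/\varepsilon.$$
In particular $A_l=\alpha_l<\varepsilon$ for $i<l\leq j$.

Suppose that $|\kappa_k|<\Lambda$ for some $k$ with $i<k<j$, and take the largest such $k$. Then \eqref{eqK3} applies for $k<l\leq j$, so $\sum_{l=k}^j\Theta_l\leq C_2$. By \eqref{eqK1} and \eqref{eqK2} with $B'=B_{l+1}$,
$$1+|\kappa_{l+1}|\leq(1+C_1\alpha_l)(1+|\kappa_l|)+C_1\Theta_l\qquad\mbox{for }k\leq l<j.$$
Iterating, $1+|\kappa_j|\leq\exp(C_1\varepsilon)(1+\Lambda+C_1C_2)\leq\frac32\cdot\frac43\Lambda=2\Lambda$, which is a contradiction. Hence \eqref{eqK3} applies for all $i<l\leq j$, and
$$\Theta_j\leq C_12^{-\tau(j-i)}+\sum_{l=i+1}^j2^{-\tau(j-l)}\alpha_l\lesssim e_j.$$

\emph{Step 3: truncation.} Take a Lipschitz function $\Phi:\C\to\C$ with $\Phi(z)=z$ for $|z|\leq4\Lambda$, $\Phi(z)=0$ for $|z|\geq5\Lambda$, and $|\Phi|\leq C_0:=5\Lambda$. Define
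$$H=\Phi(D/w),\qquad c(B)=h_B-\Phi(\kappa(B)).$$
Then $H$ vanishes on $E$. The function $G=h-H$ satisfies condition i) of Lemma \ref{lemChain} with $A\lesssim1$, by \eqref{eqTheta} and Lebesgue's differentiation theorem. We now check that
\begin{equation}\label{eqK5}
|c(B')-c(B_j)|\lesssim e_j\qquad\mbox{for }j\geq0.
\end{equation}
The left-hand side is always bounded, so we may assume that $\alpha_j<\varepsilon$. Then \eqref{eqK1} and \eqref{eqK2} give $|\kappa(B')-\kappa_j|\leq\Lambda+|\kappa_j|/2$. There are three cases.
\begin{itemize}
\item If $|\kappa_j|\leq2\Lambda$, then $|\kappa(B')|\leq4\Lambda$, so $\Phi$ acts as the identity on both numbers. By \eqref{eqK2}, $|c(B')-c(B_j)|\lesssim\alpha_j$.
\item If $2\Lambda<|\kappa_j|\leq12\Lambda$, then $|c(B')-c(B_j)|\lesssim\Theta_j+\alpha_j$ by \eqref{eqK1} and \eqref{eqK2}, and \eqref{eqK4} applies.
\item If $|\kappa_j|>12\Lambda$, then $|\kappa(B')|>5\Lambda$, so $\Phi$ vanishes at both numbers. Thus $|c(B')-c(B_j)|\leq C_1\Theta_j$, and \eqref{eqK4} applies again.
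\end{itemize}
This proves \eqref{eqK5}. Finally, $e_j\lesssim1$, and $[Fe_j]_+\lesssim\norm{F}_{L^p}+[F\alpha_j]_+$ by \eqref{eqYoung}. Lemma \ref{lemChain} now yields \eqref{eqKey}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoMain}]
Assume b). By Corollary \ref{coroMajorant}, every $F\in X$ satisfies
$$[F\,\osc(G,B_j)]_+=\norm{F\,\nabla^s_qG}_{L^p}\lesssim\norm{F}_X.$$
Lemma \ref{lemChain}, with $c(B)=G_B$ and $e_j=2^{d+1}\osc(G,B_j)$, improves this to $[F\,\osc_\nu(G,B_j)]_+\lesssim\norm{F}_X$. Apply the Key Lemma with $w\equiv1$ and $U=G$. Here $\alpha_j\leq\osc_\nu(G,B_j)$, so the resulting function $H$ satisfies the hypotheses of Lemma \ref{lemSufficient}. This gives a).

Assume a). Let $\mathcal C$ be the set of all $H\in L^\infty(\R^d)$ which vanish on $E$ and satisfy $\norm{H}_{L^\infty}\leq C_0$. It is convex, and it is compact and metrizable in the weak$^*$ topology. For $H\in\mathcal C$ and $0\leq g\in L^p$ put
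$$I(H,g)=\int(J_sg)^p\,\big(\nabla^s_q(h-H)\big)^p\,dx\in[0,\infty].$$
This is a convex function of $H$. It is weak$^*$ lower semicontinuous by Fatou's lemma, because each $\osc(h-H,B)$ is.

We first show that there is a constant $N>0$ such that
\begin{equation}\label{eqEach}
\mbox{for each $g$ there exists $H\in\mathcal C$ with }I(H,g)\leq N\norm{g}_{L^p}^p.
\end{equation}
Let $g\neq0$. By Corollary \ref{coroMajorant} there is $w\in X$ with $w\geq J_sg>0$ and $\norm{w}_X\lesssim\norm{g}_{L^p}$. By a) there is $U\in X$ with $U=T(w\chi_E)$ on $E$ and $\norm{U}_X\lesssim\norm{w}_X$, where the constant depends on the norm of $T_E$. In the notation of the Key Lemma,
$$w(x)\alpha_j\leq w_{B_j}A_j+|w(x)-w_{B_j}|=\osc_\nu(U,B_j)+\mathcal O_jw+|w(x)-w_{B_j}|.$$
Hence $[w\alpha_j]_+\lesssim\norm{w}_X$, and \eqref{eqKey} with $F=w$ gives \eqref{eqEach}.

It remains to choose $H$ independently of $g$. We use a convexity argument of the kind found in Maurey's factorization theorems \cite{Maurey}. Let $g_1,\dots,g_L\geq0$ have norm one in $L^p$, and consider the convex set
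$$Y=\{y\in\R^L:\mbox{ there is $H\in\mathcal C$ with $I(H,g_i)\leq y_i$ for all }i\}\subset[0,\infty)^L.$$
Given $\lambda_1,\dots,\lambda_L>0$, put $g=(\sum_i\lambda_ig_i^p)^{1/p}$. Minkowski's integral inequality gives $\sum_i\lambda_i(J_sg_i)^p\leq(J_sg)^p$. So, by \eqref{eqEach}, some $y\in Y$ satisfies
\begin{equation}\label{eqMixed}
\sum_i\lambda_iy_i\leq N\sum_i\lambda_i.
\end{equation}
Suppose that $Y$ is disjoint from $(-\infty,2N)^L$. Separating the two convex sets, we find $\mu_i\geq0$ with $\sum_i\mu_i=1$ and $\sum_i\mu_iy_i\geq2N$ for all $y\in Y$. This contradicts \eqref{eqMixed} for $\lambda_i=\mu_i+\frac1{2L}$.

Therefore the compact sets $\{H\in\mathcal C:I(H,g)\leq2N\norm{g}_{L^p}^p\}$ have the finite intersection property. If $H$ belongs to all of them, then $G=h-H$ satisfies b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coroRegular}]
If $G=h$ on $E$, then $\nabla^s_{q,E}h\lesssim\nabla^s_qG$ on $E$ by regularity. So the condition is necessary by Theorem \ref{theoMain}. For the converse we use Shvartsman's theorem \cite{Shvartsman}: on a regular set,
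$$\norm{f}_{F^s_{p,q}(E)}\approx\norm{f}_{L^p(E)}+\norm{\nabla^s_{q,E}f}_{L^p(E)}.$$
Let $F\in X$, $x\in E$ and $j\geq0$. By \eqref{eqTheta} and \eqref{eqFreeze}, the mean oscillation of $T(F\chi_E)$ on $E\cap B_j$ is at most a constant times
$$\mathcal O_jF+|F(x)-F_{B_j}|+|F(x)|\inf_c\fint_{E\cap B_j}|h-c|.$$
We conclude by \eqref{eqDiff} and Corollary \ref{coroMajorant}.
\end{proof}

For the endpoint in Theorem \ref{theoT1} we need one more estimate.

\begin{lemma}\label{lemEndpoint}
If $E$ is bounded, $\partial E$ is porous and $T$ is a convolution Calder\'on-Zygmund operator of order $s$, then \eqref{eqCommutator} holds.
\end{lemma}
\begin{proof}
By porosity there is an integer $N$ such that, when any cube is divided into $N^d$ equal cubes, the triple of one of them misses $\partial E$. Iterating this, we find $0<\eta\leq1$ such that
\begin{equation}\label{eqLayer}
\big|\{z\in B(x,R):\dist(z,\partial E)<\rho\}\big|\lesssim(\rho/R)^\eta R^d\qquad\mbox{for all $x$ and }0<\rho\leq R.
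\end{equation}

Let $r=2^{-j}$ and $B=B_j(x)$. Take a smooth partition of unity $\{\zeta_k\}_{k\geq0}$ with $\supp\,\zeta_0\subset B(x,32r)$ and, for $k\geq1$, $\supp\,\zeta_k\subset\{2^{k+3}r\leq|z-x|\leq2^{k+5}r\}$ and $|\nabla\zeta_k|\lesssim(2^kr)^{-1}$. Put $f_k=(F-F_B)\chi_E\zeta_k$. Then $\norm{Tf_0}_{1,B}\lesssim\norm{F-F_B}_{\nu,B_{j-5}}$.

For $k\geq1$ let $R=2^kr$ and $\rho=2^{\lfloor k/2\rfloor}r$, and let $\varphi_\rho$ be a standard mollifier supported in $B(0,\rho)$. For $|z|\geq6R$,
$$|\nabla(K*\varphi_\rho)(z)|=\Big|\int\big(K(z-y)-K(z)\big)\nabla\varphi_\rho(y)\,dy\Big|\lesssim\rho^{s-1}R^{-d-s}.$$
Write $f_k=f_k*\varphi_\rho+(f_k-f_k*\varphi_\rho)$. Use the last bound for the first part and the H\"older condition on $K$ for the second, to get
$$\osc(Tf_k,B)\lesssim2^{-ks}R^{-d}\Big((r/\rho)^{1-s}\norm{f_k}_{L^1}+\norm{f_k-f_k*\varphi_\rho}_{L^1}\Big).$$
If $|z-z'|<\rho$, then
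$$|f_k(z)-f_k(z')|\lesssim|F(z)-F(z')|+|F(z)-F_B|\big(\rho/R+\chi_{\{\dist(\cdot,\partial E)<\rho\}}(z)\big).$$
Put $d_i(z)=\norm{F-F(z)}_{1,B_i(z)}$. By H\"older's inequality and \eqref{eqLayer},
$$R^{-d}\norm{f_k-f_k*\varphi_\rho}_{L^1}\lesssim Md_{j-\lfloor k/2\rfloor}(x)+(\rho/R)^{\eta/\nu'}\norm{F-F_B}_{\nu,B_{j-k-6}}.$$
Now sum in $k$. With $\delta=\frac12\min\{1-s,\eta/\nu'\}$,
$$\osc\big(T((F-F_B)\chi_E),B\big)\lesssim\sum_{i\leq j}2^{-(s+\delta)(j-i)}\osc_\nu(F,B_i)+\sum_{k\geq1}2^{-ks}Md_{j-\lfloor k/2\rfloor}.$$
The first sum is controlled by \eqref{eqYoung} and \eqref{eqOsc}. For the second, $[Md_{j-\lfloor k/2\rfloor}]\lesssim2^{ks/2}\norm{F}_X$ by \eqref{eqYoung} and \eqref{eqDiff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoT1}]
The condition is necessary because $1\in F^s_{p,q}(E)$. Conversely, let $G\in X$ agree with $h$ on $E$. Since $sp>d$, we have $X\subset L^\infty$. By Lemma \ref{lemMaximum}, the function $H=h-G$ is bounded, and it vanishes on $E$. Moreover,
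$$\norm{F\,\nabla^s_qG}_{L^p}\leq\norm{F}_{L^\infty}\norm{\nabla^s_qG}_{L^p}\lesssim\norm{F}_X.$$
Estimate \eqref{eqCommutator} holds under either assumption on $T$, so Lemma \ref{lemSufficient} applies.
\end{proof}

\section{Higher smoothness}\label{secTP}
In this section $E$, $n$, $s$ and $T$ are as in Theorem \ref{theoTP}. Thus $m=n-1$ if $s<n$, and $m=n$ if $s=n$. In both cases $X\subset W^{m,p}$, and $X\subset C^{n-1+\varepsilon}$ with $\varepsilon=s-(n-1)-d/p\in(0,1)$. We may assume that $s<\sigma<m+1$. We may also assume that $W$ has compact support, since multiplying it by a bump function equal to $1$ near $\overline E-\overline E$ does not change $T_E$.

Fix $\phi\in C^\infty_c(B(0,1))$ with integral $1$ and vanishing moments of orders $1,\dots,m$, and put $\phi_j=2^{jd}\phi(2^j\cdot)$. Let $E_j=\{x:\dist(x,E)<2^{-j}\}$. First we note that only the oscillations near $E$ matter.

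\begin{lemma}\label{lemLocal}
Every $V\in L^p(\R^d)$ satisfies $\norm{V|_E}_{F^s_{p,q}(E)}\lesssim\norm{V}_{L^p}+[\chi_{E_j}\osc^m(V,B_j)]_+$.
\end{lemma}
\begin{proof}
Take smooth functions $\eta_j$ supported in $E_j$, equal to $1$ on $E$, with $|\partial^\alpha\eta_j|\lesssim2^{j|\alpha|}$. Let $f_j=\eta_j\cdot((\phi_{j+1}-\phi_j)*V)$. Convolution with $\phi_{j+1}-\phi_j$ annihilates the polynomials of degree at most $m$, so $|\partial^\alpha f_j|\lesssim2^{j|\alpha|}\chi_{E_j}\osc^m(V,B_j)$. The function $\phi_0*V+\sum_{j\geq0}f_j$ equals $V$ almost everywhere on $E$, and Lemma \ref{lemSum} bounds its norm.
\end{proof}

For $0<|\gamma|\leq m$, let $k_\gamma(z)=(-z)^\gamma K(z)/\gamma!$, which is integrable. Put $h_\gamma=k_\gamma*\chi_E$ and $h_0=T\chi_E$.

\begin{lemma}\label{lemSymbols}
Every polynomial $P$ of degree at most $m$ satisfies
\begin{equation}\label{eqTaylor}
T(P\chi_E)=\sum_{|\gamma|\leq m}\partial^\gamma P\,h_\gamma.
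\end{equation}
If $|\alpha|=|\gamma|\leq m$, then $\partial^\alpha h_\gamma$ is the image of $\chi_E$ under a convolution Calder\'on-Zygmund operator of order $\sigma-m$.
\end{lemma}
\begin{proof}
Let $\gamma\neq0$, and let $\varphi$ and $\psi$ be test functions with $\psi=1$ near the origin. The Fourier transform of $z^\gamma\varphi(z)\psi(z/\delta)$ has $L^1$ norm $O(\delta)$ as $\delta\to0$. Since $\widehat W$ is bounded, it follows that $(-z)^\gamma W/\gamma!=k_\gamma$ as distributions. Taylor's formula now gives \eqref{eqTaylor} with a test function in place of $\chi_E$, and the identity follows by density.

The second assertion is clear for $\gamma=0$. Otherwise, $\partial^\alpha k_\gamma$ satisfies the required estimates outside the origin, and it suffices to check that $|\widehat{k_\gamma}(\xi)|\lesssim|\xi|^{-|\gamma|}$. Split $k_\gamma$ smoothly into pieces supported where $|z|\approx R$, with $R$ dyadic. Each piece is $R^{|\gamma|-d}$ times a dilate of a function with bounded $C^\sigma$ norm and support in a fixed annulus. Its Fourier transform is therefore $O(R^{|\gamma|}(1+R|\xi|)^{-\sigma})$. We can sum in $R$ because $0<|\gamma|<\sigma$.
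\end{proof}

\begin{proof}[Proof of Theorem \ref{theoTP}]
Polynomials belong to $F^s_{p,q}(E)$, so the condition is necessary. Assume that it holds. Polynomials are also pointwise multipliers of $F^s_{p,q}(E)$. Hence \eqref{eqTaylor} with $P=x^\gamma$ shows, by induction on $|\gamma|$, that $h_\gamma|_E\in F^s_{p,q}(E)$ for $|\gamma|<n$. Choose extensions $G_\gamma\in X$ and put $H_\gamma=h_\gamma-G_\gamma$.

By Lemma \ref{lemSymbols}, $H_\gamma\in W^{|\gamma|,p}$. It vanishes almost everywhere on $E$, and hence so do its weak derivatives up to order $|\gamma|$. For $|\alpha|=|\gamma|$, this shows that $\partial^\alpha h_\gamma=\partial^\alpha G_\gamma$ is bounded on $E$. By Lemmas \ref{lemSymbols} and \ref{lemMaximum}, $\partial^\alpha h_\gamma$ is bounded on $\R^d$. Thus $H_\gamma\in W^{|\gamma|,\infty}$. After removing a null set from $E$, Taylor's formula gives
\begin{equation}\label{eqHgamma}
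|H_\gamma|\lesssim\min\{1,\dist(\cdot,E)^{|\gamma|}\}\qquad\mbox{for }|\gamma|<n.
\end{equation}

Given $F\in X$, define
$$V=T(F\chi_E)-\sum_{|\gamma|<n}\partial^\gamma F\,H_\gamma.$$
Then $V=T_EF$ on $E$ and $\norm{V}_{L^p}\lesssim\norm{F}_X$. By Lemma \ref{lemLocal}, it suffices to bound $[\chi_{E_j}\osc^m(V,B_j)]_+$. Put
$$\omega_j=\sum_{|\gamma|<n}2^{-j|\gamma|}\osc_\nu^{m-|\gamma|}(\partial^\gamma F,B_j).$$
Since $\partial^\gamma F\in F^{s-|\gamma|}_{p,q}$ and $s-|\gamma|>0$, estimate \eqref{eqOsc} gives $[\omega_j]\lesssim\norm{F}_X$.

Let $P_j$ be the Taylor polynomial of degree $m$ of $\phi_j*F$ at $x$. The map $F\mapsto P_j$ is linear, reproduces the polynomials of degree at most $m$, and satisfies $\sup_{B_j}|P_j|\lesssim\norm{F}_{1,B_j}$. Furthermore, $\partial^\gamma P_j$ is obtained from $\partial^\gamma F$ by the same construction with degree $m-|\gamma|$. Therefore
\begin{equation}\label{eqPj}
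\sum_{|\gamma|<n}2^{-j|\gamma|}\norm{\partial^\gamma(F-P_j)}_{\nu,B_j}\lesssim\omega_j,\qquad|\partial^\gamma P_j(x)|\lesssim\norm{\partial^\gamma F}_{1,B_j}\ \mbox{ for }|\gamma|\leq m.
\end{equation}
Let $j\geq0$ and $x\in E_j$. By \eqref{eqTaylor},
\begin{align*}
V&=T\big((F-P_j)\chi_E\big)-\sum_{|\gamma|<n}\partial^\gamma(F-P_j)H_\gamma+\sum_{|\gamma|<n}\partial^\gamma P_j\,G_\gamma+\sum_{|\gamma|=n}\partial^\gamma P_j\,h_\gamma\\
&=:V_1-V_2+V_3+V_4,
\end{align*}
where $V_4$ is present only if $s=n$.

We begin with $V_1$. By \eqref{eqPj}, $\sup_{B_{i+1}}|P_i-P_{i+1}|\lesssim\omega_i+\omega_{i+1}$. Telescoping and using the growth of polynomials, we get $\norm{F-P_j}_{\nu,B_k}\lesssim\sum_{i=k}^j2^{m(i-k)}\omega_i$ for $k\leq j$. Since $\sigma>m$, estimate \eqref{eqTosc} yields
$$\osc^m(V_1,B_j)\lesssim\sum_{k\leq j}2^{-\sigma(j-k)}\sum_{i=k}^j2^{m(i-k)}\omega_i\lesssim\sum_{i\leq j}2^{-\sigma(j-i)}\omega_i.$$

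For $V_2$, recall that $x\in E_j$. By \eqref{eqHgamma} and \eqref{eqPj}, $\norm{V_2}_{1,B_j}\lesssim\omega_j$.

For $V_3$, expand $\partial^\gamma P_j(y)=\sum_\beta\partial^{\gamma+\beta}P_j(x)(y-x)^\beta/\beta!$. The coefficient with $\beta=0$ is $O(\norm{F}_X)$, because $X\subset C^{n-1+\varepsilon}$. If $0<|\beta|\leq m$, the H\"older regularity of $G_\gamma$ gives
$$\osc^m\big((\cdot-x)^\beta G_\gamma,B_j\big)\leq2^{-j|\beta|}\osc^{m-|\beta|}(G_\gamma,B_j)\lesssim2^{-j\tau},\qquad\tau:=\min\{m+1,n+\varepsilon\}>s.$$
Hence
$$\osc^m(V_3,B_j)\lesssim\norm{F}_X\sum_{|\gamma|<n}\osc^m(G_\gamma,B_j)+2^{-j\tau}\sum_{|\alpha|\leq m}M(\partial^\alpha F)(x).$$
By \eqref{eqYoung} and \eqref{eqOsc}, each of these three bounds has $[\,\cdot\,]_+$ norm $O(\norm{F}_X)$.

Finally, let $s=n$. The coefficients $\partial^\gamma P_j$ in $V_4$ are constants, so \eqref{eqPj} gives
$$\osc^n(V_4,B_j)\lesssim\norm{\nabla^nF}_{1,B_j}\sum_{|\gamma|=n}\osc^n(h_\gamma,B_j).$$
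Here $\nabla^nh_\gamma\in\BMO$ by Lemma \ref{lemSymbols}, and Lemma \ref{lemEmbedding} completes the proof.
\end{proof}

We close with two examples.

\begin{remark}
Let $\Omega\subset\C$ be the deltoid, whose exterior is the conformal image of $\{|\zeta|>1\}$ under $z=\zeta+\frac1{2\zeta^2}$. It has three outward cusps, so it is neither uniform nor regular. The Beurling transform $\mathcal B$ can be computed on it by the classical method of the Schwarz function. The function $S(z)=\zeta^{-1}+\zeta^2/2$ is holomorphic outside $\overline\Omega$ and equals $\bar z$ on $\partial\Omega$. Given a polynomial $P(z,\bar z)$, choose a polynomial $\widetilde P$ with $\bar\partial\widetilde P=P$, and let $R(z)$ be the polynomial part of $\widetilde P(z,S(z))$ at infinity. Define $u=\widetilde P(z,\bar z)-R(z)$ in $\Omega$ and $u=\widetilde P(z,S(z))-R(z)$ outside. Then $u$ is continuous, vanishes at infinity and solves $\bar\partial u=P\chi_\Omega$. Hence $\mathcal B_\Omega P=\partial u$ is a polynomial in $\Omega$.

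By Theorem \ref{theoMain}, with $G\in C^\infty_c$, the operator $\mathcal B_\Omega$ is bounded in $F^s_{p,q}(\Omega)$ for all $0<s<1$ and $1<p,q<\infty$. By Theorem \ref{theoTP}, it is also bounded in the restriction spaces $W^{n,p}(\Omega)$ for all $n\in\N$ and $p>2$.
\end{remark}

\begin{remark}\label{remSharp}
Theorems \ref{theoMain} and \ref{theoT1} fail for general sets if $\sigma=s$ and $q<2$. Let $d=1$. For a measurable set $A\subset[0,1]$ put $c_j(A)=\int_Ae^{-2\pi i2^jy}\,dy$, $j\geq1$. There is a set $A$ with $(c_j(A))\notin\ell^q$. Otherwise, Nikodym's boundedness theorem would bound these $\ell^q$ norms uniformly in $A$, and $(\widehat b(2^j))_j$ would lie in $\ell^q$ for every $b\in L^\infty(0,1)$. But every $\ell^2$ sequence has this form, by a theorem of Banach (see \cite[Chapter XII]{Zygmund}).

Fix such a set $A$, take $\psi\in C^\infty_c(6,12)$ equal to $1$ on $[7,11]$, and define
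$$E=A\cup\big(2+([0,1]\setminus A)\big)\cup[10,11],\qquad K(x)=\psi(x)\sum_{j\geq1}2^{-js}e^{2\pi i2^jx}.$$
Convolution with $K$ is a Calder\'on-Zygmund operator of order $s$. The series has period $1$ and mean zero, so $T_E1=0$. Let $f$ be smooth, with $f=1$ on $[0,1]$ and $f=0$ on $[2,11]$. Then $T_Ef=\sum_j2^{-js}c_j(A)e^{2\pi i2^jx}$ on $[10,11]$.

Suppose that $u\in X$ extends $T_Ef$. Since $e^{-2\pi i2^jx}$ has mean zero on the dyadic intervals of length $2^{-j}$,
$$2^{-js}|c_j(A)|=\Big|\int_{10}^{11}u(x)e^{-2\pi i2^jx}\,dx\Big|\lesssim\int_{10}^{11}\osc(u,B_j(x))\,dx.$$
By Minkowski's inequality, $\norm{(c_j(A))}_{\ell^q}\lesssim\norm{\nabla^s_qu}_{L^p}<\infty$, a contradiction. So $T_E$ is not bounded in $F^s_{p,q}(E)$, although $T_E1=0$.
\end{remark}

\end{document}
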